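\documentclass[10pt, reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Supports and regularity for $(\mu^{\boxplus p})^{\uplus q}$]
{A short proof of the support and regularity theorem for measures of the form
$(\mu^{\boxplus p})^{\uplus q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a Borel probability measure on $\mathbb{R}$ other than a point
mass, and let $p>1$, $q>0$. A theorem of Huang states that
$(\mu^{\boxplus p})^{\uplus q}$ has no singular continuous part, that its
density is given by an explicit formula and is analytic where it is positive,
and that the number of components in the support of its absolutely continuous
part is independent of $q$ and nonincreasing in $p$. We prove this theorem
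directly from the definitions of the two convolution powers. One identity for
difference quotients gives the subordination function together with its
boundary behavior, and one inner product computation shows that the singular
part is carried by at most $\max\{1,pq/(p-1)\}$ points. Neither Denjoy-Wolff
nor Julia-Carath\'{e}odory theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal{M}$ for the set of Borel probability measures on $\mathbb{R}$,
and $\nu^{\mathrm{ac}}$ for the absolutely continuous part of
$\nu\in\mathcal{M}$. Every $\mu\in\mathcal{M}$ has free additive convolution
powers $\mu^{\boxplus p}$, $p\geq1$ \cite{NS,BB1}, and Boolean convolution
powers $\mu^{\uplus q}$, $q>0$ \cite{SW}. Taking one after the other produces
the measures
\[\mathbb{B}_{p,q}(\mu)=\left(\mu^{\boxplus p}\right)^{\uplus q},\]
among which are the images of $\mu$ under the semigroup
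$\mathbb{B}_t=\mathbb{B}_{t+1,1/(t+1)}$ of Belinschi and Nica \cite{BN}.

The regularity of these measures is governed by a subordination function, which
is the inverse of an explicit analytic function $H_p$. An inversion of this
kind underlies Biane's description of free convolution with a semicircular
distribution \cite{Biane}. Belinschi and Bercovici \cite{BB1,BB2} proved a
general global inversion theorem, with the help of Denjoy-Wolff theory, and
obtained from it the regularity of $\mu^{\boxplus p}$. The regularity of
$\mathbb{B}_t(\mu)$ was treated in \cite[Proposition 5.1]{BN}. In \cite{H1},
Huang computed the density of $(\mu^{\boxplus p})^{\mathrm{ac}}$ and showed
that the number of components in its support does not increase with $p$.

The theorem for $\mathbb{B}_{p,q}(\mu)$ is also due to Huang
\cite[Theorem 5.7]{H2}. Its proof takes the inversion theorem and the main
theorem of \cite{H1} as inputs. To exclude a singular continuous part, it then
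characterizes the atoms through a chain of results on Julia-Carath\'{e}odory
derivatives. The case $q=(p-1)/p$ is set aside and stated separately
\cite[Theorem 5.9]{H2}. Later, Huang and Wang \cite[Proposition 3.1]{HW} gave a
real-variable proof of the inversion theorem. It first establishes the
continuity of the curve bounding the domain of $H_p$ and describes the boundary
of that domain, and then inverts $H_p$.

Here we prove the whole theorem, for all $p>1$ and $q>0$ at once, without using
any of these inversion or regularity results. Two steps are shortened. First,
we work from the outset on a closed set, on which the real part of the
difference quotient of $H_p$ is a sum of three nonnegative terms. This single
identity shows that $H_p$ is injective, proper, and without nonreal critical
points. Surjectivity then follows from connectedness, and no regularity of the
boundary curve has to be proved beforehand. Second, we never decide which
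points are atoms. We only show that the reciprocal Cauchy transform of
$\mathbb{B}_{p,q}(\mu)$ has finitely many real zeros, because these zeros give
vectors in an $L^2$ space with pairwise obtuse angles. The Stieltjes inversion
formula then yields the singular part and the density together.

Several ingredients are borrowed. The parametrization by the functions $f_p$
and $\psi_p$ below, the Cauchy-Schwarz estimate of the difference quotient, and
the convexity argument for counting components come from \cite{Biane,H1}. Our
identity is a refinement of that estimate. Inverting a map by means of
injectivity and properness is a standard device; see \cite[Theorem 5.9]{LNSZ}
for a recent use in free probability. The count of vectors with obtuse angles
is the classical one from the theory of spherical codes \cite{Rankin}.

Section 2 recalls the definitions and fixes the notation. In Section 3 we
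invert $H_p$ and compute the reciprocal Cauchy transform of
$\mathbb{B}_{p,q}(\mu)$. The main result, Theorem \ref{main}, is stated and
proved in Section 4.

\section{Preliminary}

Let $\mathbb{C}^+$ be the open upper half-plane and
$\overline{\mathbb{C}^+}=\mathbb{C}^+\cup\mathbb{R}$. For $\mu\in\mathcal{M}$
and $z\in\mathbb{C}^+$, put
\[G_\mu(z)=\int_\mathbb{R}\frac{d\mu(s)}{z-s},\qquad
F_\mu(z)=\frac{1}{G_\mu(z)},\qquad E_\mu(z)=z-F_\mu(z).\]
We quote two classical facts. The first is the Stieltjes inversion formula, in
the following form: if $U\subset\mathbb{R}$ is open and $G_\mu$ extends
continuously to $\mathbb{C}^+\cup U$, then the restriction of $\mu$ to $U$ is
absolutely continuous with density $-\Im G_\mu/\pi$. The second is the
Nevanlinna representation \cite[Proposition 5.2]{BV}: there are
$c\in\mathbb{R}$ and a finite positive Borel measure $\rho$ on $\mathbb{R}$
such that
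\begin{equation}\label{Nev}
E_\mu(z)=c+\int_\mathbb{R}\frac{1+sz}{z-s}\;d\rho(s),\qquad z\in\mathbb{C}^+.
\end{equation}
Clearly $\rho=0$ only if $\mu$ is a point mass.

On some truncated cone $\{x+iy:|x|<\alpha y,\ y>\beta\}$, $\alpha,\beta>0$, the
function $F_\mu$ has an analytic right inverse
$\zeta\mapsto\zeta+\phi_\mu(\zeta)$ with values in $\mathbb{C}^+$, and
$\phi_\mu$ is the Voiculescu transform of $\mu$ \cite{BV}. The measures
$\mu^{\boxplus p}$ and $\mu^{\uplus q}$ are defined by
\begin{equation}\label{def}
\phi_{\mu^{\boxplus p}}=p\phi_\mu\ \text{ on some truncated cone},\qquad
E_{\mu^{\uplus q}}=qE_\mu\ \text{ on }\mathbb{C}^+.
\end{equation}
These defining identities are all that we use about them.

From now on $\mu\in\mathcal{M}$ is fixed and is not a point mass, and
$E=E_\mu$. Define the nonzero measure $d\tau(s)=(1+s^2)\,d\rho(s)$ and the
functions
\[k_z(s)=\frac{1}{z-s},\qquad
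g(z)=\int_\mathbb{R}\frac{d\tau(s)}{|z-s|^2}\in(0,\infty].\]
The function $g$ is finite on $\mathbb{C}^+$, and it is lower semicontinuous on
$\overline{\mathbb{C}^+}$ by Fatou's lemma. If $g(z)<\infty$ then
$k_z\in L^2(\tau)\subset L^1(\rho)$. The integrand in \eqref{Nev} equals
$(1+z^2)k_z(s)-z$, so \eqref{Nev} also defines $E(z)$ at real points $z$ with
$g(z)<\infty$. The same integrand equals $(1+s^2)k_z(s)+s$. Hence, whenever
$g(z)$ and $g(w)$ are finite,
\begin{equation}\label{diff}
\Im E(z)=-g(z)\Im z,\qquad E(z)-E(w)=-(z-w)\int_\mathbb{R}k_zk_w\;d\tau.
\end{equation}

For $p>1$, let $H_p(z)=z+(p-1)E(z)$ and
\[D_p=\left\{z\in\overline{\mathbb{C}^+}:g(z)\leq\frac{1}{p-1}\right\},\qquad
\Omega_p=\left\{z\in\mathbb{C}^+:g(z)<\frac{1}{p-1}\right\}.\]
The set $D_p$ is closed. Since $\Im H_p(z)=[1-(p-1)g(z)]\Im z$, the set
$\Omega_p=\{z\in\mathbb{C}^+:\Im H_p(z)>0\}$ is open, and $H_p$ is real on
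$D_p\setminus\Omega_p$. As in \cite{H2}, we define for $x\in\mathbb{R}$
\[f_p(x)=\inf\left\{y>0:g(x+iy)<\frac{1}{p-1}\right\},\qquad
\psi_p(x)=H_p(x+if_p(x)),\]
and $V_p^+=\{x\in\mathbb{R}:f_p(x)>0\}$. By dominated and monotone convergence,
$g(x+iy)$ decreases continuously and strictly from $g(x)$ to $0$ as $y$ runs
over $(0,\infty)$. Thus $x+iy\in D_p$ exactly when $y\geq f_p(x)$, and
$x+iy\in\Omega_p$ exactly when $y>f_p(x)$. It follows that
$D_p\setminus\Omega_p$ is the graph of $f_p$ and that
\begin{equation}\label{V}
V_p^+=\left\{x\in\mathbb{R}:g(x)>\frac{1}{p-1}\right\}.
\end{equation}
In particular, $V_p^+$ is open and increases with $p$. Finally, we write
\[p^*=\frac{p}{p-1},\qquad q'=1+pq-p.\]

\section{Global inversion of $H_p$}

Throughout this section $p>1$ is fixed. For $z,w\in D_p$, put
\[Q(z,w)=1-(p-1)\int_\mathbb{R}k_zk_w\;d\tau.\]
Then $|Q(z,w)|\leq2$ by the Cauchy-Schwarz inequality, and \eqref{diff} gives
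\begin{equation}\label{Q}
H_p(z)-H_p(w)=(z-w)Q(z,w).
\end{equation}
The inversion rests on the following identity.

\begin{lem}\label{key}
For $z,w\in D_p$,
\begin{equation}\label{identity}
2\Re Q(z,w)=[1-(p-1)g(z)]+[1-(p-1)g(w)]
+(p-1)\int_\mathbb{R}|k_z-k_{\overline{w}}|^2\;d\tau.
\end{equation}
Consequently, $Q(z,w)\neq0$ unless $z=w\in\mathbb{R}$.
\end{lem}

\begin{proof}
Integrating $|k_z-k_{\overline{w}}|^2=|k_z|^2+|k_w|^2-2\Re(k_zk_w)$ gives
\eqref{identity}. The two brackets are nonnegative. Since $\tau\neq0$, the last
term is positive unless $z=\overline{w}$, which in $\overline{\mathbb{C}^+}$
means $z=w\in\mathbb{R}$.
\end{proof}

\begin{prop}\label{inv}
The following statements hold.
\begin{enumerate}[$\qquad(1)$]
\item The map $H_p$ is a homeomorphism from $D_p$ onto
$\overline{\mathbb{C}^+}$, and $H_p(\Omega_p)=\mathbb{C}^+$. We denote its
inverse by $\omega_p$.
\item The map $\psi_p$ is a homeomorphism of $\mathbb{R}$.
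\item The map $\omega_p$ extends analytically to a neighborhood of each point
of $\psi_p(V_p^+)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{Q} and Lemma \ref{key}, the map $H_p:D_p\to\overline{\mathbb{C}^+}$
is Lipschitz and injective. Fix $w\in\Omega_p$. Keeping only the second bracket
in \eqref{identity}, which is positive, we get
\[|H_p(z)-H_p(w)|\geq\frac{1-(p-1)g(w)}{2}\,|z-w|,\qquad z\in D_p.\]
As $D_p$ is closed, preimages of compact sets are compact. Therefore $H_p$ is a
closed map, and so it is a homeomorphism of $D_p$ onto a closed set. The
nonempty set $H_p(\Omega_p)=H_p(D_p)\cap\mathbb{C}^+$ is then relatively closed
in $\mathbb{C}^+$, and it is open by the open mapping theorem. Hence it equals
$\mathbb{C}^+$, and the closed set $H_p(D_p)$ equals $\overline{\mathbb{C}^+}$.
This proves (1).

By (1), $\omega_p$ maps $\mathbb{R}$ bijectively onto the graph of $f_p$. Thus
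$\Re\omega_p$ is a continuous bijection of $\mathbb{R}$, hence a homeomorphism.
Its inverse is $\psi_p$, which proves (2).

If $x\in V_p^+$ then $z=x+if_p(x)$ lies in $\mathbb{C}^+$, and
$H_p'(z)=Q(z,z)\neq0$ by Lemma \ref{key}. So $H_p$ has an analytic inverse on
some disc $B\subset\mathbb{C}^+$ centered at $z$. For
$\zeta\in\overline{\mathbb{C}^+}$ near $\psi_p(x)$ we have
$\omega_p(\zeta)\in B$ by continuity, whence
$\omega_p(\zeta)=(H_p|_B)^{-1}(\zeta)$. This proves (3).
\end{proof}

We next derive the subordination formula from the definitions \eqref{def}.

\begin{prop}\label{sub}
For every $q>0$, the function $F=F_{\mathbb{B}_{p,q}(\mu)}$ extends
continuously to $\overline{\mathbb{C}^+}$, and
\begin{equation}\label{F}
F(H_p(z))=z-q'E(z)=\frac{pqz-q'H_p(z)}{p-1},\qquad z\in D_p.
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta$ lie in a truncated cone on which \eqref{def} holds, and put
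$z=\zeta+\phi_\mu(\zeta)$. Then $F_\mu(z)=\zeta$, so $E(z)=\phi_\mu(\zeta)$ and
$H_p(z)=\zeta+\phi_{\mu^{\boxplus p}}(\zeta)\in\mathbb{C}^+$. Hence
$z\in\Omega_p$ and $F_{\mu^{\boxplus p}}(H_p(z))=\zeta$, which gives
\[E_{\mu^{\boxplus p}}(H_p(z))=pE(z).\]
These points $z$ form a nonempty open set, and $\Omega_p$ is connected by
Proposition \ref{inv}(1). So the last identity holds on all of $\Omega_p$, and
there $F(H_p(z))=H_p(z)-pqE(z)=z-q'E(z)$. Substituting
$E(z)=(H_p(z)-z)/(p-1)$, we obtain \eqref{F} on $\Omega_p$. Equivalently,
\begin{equation}\label{Fomega}
F(\zeta)=\frac{pq\omega_p(\zeta)-q'\zeta}{p-1},\qquad\zeta\in\mathbb{C}^+.
\end{equation}
The right side is continuous on $\overline{\mathbb{C}^+}$. It provides the
extension, and \eqref{F} then holds on $D_p$.
\end{proof}

\section{Zeros, supports, and regularity for $\mathbb{B}_{p,q}(\mu)$}

Two lemmas remain. The first controls the singular part, and it replaces the
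study of atoms in \cite[Section 5]{H2}.

\begin{lem}\label{zeros}
For $p>1$ and $q>0$, the function $F_{\mathbb{B}_{p,q}(\mu)}$ has at most
$\max\{1,p^*q\}$ zeros in $\mathbb{R}$.
\end{lem}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_N$ be distinct real zeros, $N\geq2$, and put
$x_j=\omega_p(\alpha_j)$. These are distinct points of $D_p$. By \eqref{F},
$x_j=q'\alpha_j/(pq)$ is real and $x_j=q'E(x_j)$. Subtracting two of the latter
equations and using \eqref{diff}, we see that the real functions
$k_{x_j}\in L^2(\tau)$ satisfy
\[q'\langle k_{x_j},k_{x_l}\rangle=-1\quad(j\neq l),\qquad
\|k_{x_j}\|^2=g(x_j)\leq\frac{1}{p-1}.\]
The Cauchy-Schwarz inequality gives $|q'|\geq p-1$. Since $q'>-(p-1)$, this
forces $q'>0$. Now
\[0\leq\|k_{x_1}+\cdots+k_{x_N}\|^2\leq\frac{N}{p-1}-\frac{N(N-1)}{q'},\]
whence $N\leq1+q'/(p-1)=p^*q$.
\end{proof}

The second lemma is a form of the convexity argument of \cite[Section 3]{H1}.
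We state it for the closure of $V_p^+$, because this is the set whose
components have to be counted.

\begin{lem}\label{comp}
Let $S$ be the support of $\tau$, and let $p>1$. Then
$S\subset\overline{V_p^+}$, and every component of $\overline{V_p^+}$ meets
$S$.
\end{lem}

\begin{proof}
If a bounded open interval $J$ is disjoint from $V_p^+$, then \eqref{V} and
Tonelli's theorem give
\[\int_\mathbb{R}\int_J\frac{dx}{(x-s)^2}\;d\tau(s)=\int_Jg(x)\;dx<\infty.\]
The inner integral is infinite for $s\in J$, so $\tau(J)=0$. This proves the
inclusion.

Now let $x\in\overline{V_p^+}\setminus S$, and let $(a,b)$ be the component of
$\mathbb{R}\setminus S$ containing $x$. On $(a,b)$ the function $g$ is finite
and strictly convex, being an integral of strictly convex functions. In
particular it is continuous there, so $g(x)\geq1/(p-1)$. By strict convexity,
$g$ cannot take a value at most $1/(p-1)$ in both $(a,x)$ and $(x,b)$. One of
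these intervals therefore lies in $V_p^+$, and by symmetry we may assume that
it is $(x,b)$. Then $b$ is finite, since otherwise $g(u)\to0$ as $u\to+\infty$
by dominated convergence. Thus $[x,b]\subset\overline{V_p^+}$ joins $x$ to the
point $b\in S$.
\end{proof}

We can now prove Huang's theorem \cite[Theorem 5.7]{H2}. Its hypothesis
$p^*q\neq1$ is not needed, and the numbers of components in (5) may be
infinite.

\begin{thm}\label{main}
Let $\mu\in\mathcal{M}$ be a measure other than a point mass, let $p>1$ and
$q>0$, and put $q'=1+pq-p$. Then the following statements hold.
\begin{enumerate}[$\qquad(1)$]
\item The nonatomic part of $\mathbb{B}_{p,q}(\mu)$ is absolutely continuous,
and there are at most $\max\{1,p^*q\}$ atoms.
\item The support of $(\mathbb{B}_{p,q}(\mu))^{\mathrm{ac}}$ is the closure of
$\psi_p(V_p^+)$.
\item For $x\in V_p^+$,
\[\frac{d(\mathbb{B}_{p,q}(\mu))^{\mathrm{ac}}}{dx}(\psi_p(x))
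=\frac{(p-1)pqf_p(x)}{\pi|pqx-q'\psi_p(x)+ipqf_p(x)|^2}.\]
\item This density is analytic on $\psi_p(V_p^+)$.
\item If $n(p,q)$ denotes the number of components in the support of
$(\mathbb{B}_{p,q}(\mu))^{\mathrm{ac}}$, then $n(p_1,q_1)\geq n(p_2,q_2)$ for
all $1<p_1\leq p_2$ and $q_1,q_2>0$.
\end{enumerate}
In particular, these statements apply to $\mathbb{B}_t(\mu)$ for every $t>0$.
\end{thm}

\begin{proof}
Let $\nu=\mathbb{B}_{p,q}(\mu)$, and let $Z$ be the set of real zeros of
$F_\nu$. By Proposition \ref{sub} and Lemma \ref{zeros}, $Z$ has at most
$\max\{1,p^*q\}$ points and $G_\nu=1/F_\nu$ extends continuously to
$\overline{\mathbb{C}^+}\setminus Z$. By the Stieltjes inversion formula, $\nu$
is absolutely continuous on $\mathbb{R}\setminus Z$ with density
\[h=-\frac{1}{\pi}\Im\frac{1}{F_\nu}=\frac{\Im F_\nu}{\pi|F_\nu|^2}.\]
The singular part of $\nu$ is thus carried by $Z$, which proves (1).

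Taking $z=x+if_p(x)$ in \eqref{F} gives
\[F_\nu(\psi_p(x))=\frac{pqx-q'\psi_p(x)+ipqf_p(x)}{p-1},\qquad
x\in\mathbb{R}.\]
Recall that $\psi_p$ is a homeomorphism of $\mathbb{R}$. The formula shows that
the open set $\psi_p(V_p^+)$ is disjoint from $Z$, that $h$ is positive on it
with the values stated in (3), and that $h$ vanishes on the rest of
$\mathbb{R}\setminus Z$. This proves (2) and (3). By \eqref{Fomega} and
Proposition \ref{inv}(3), $1/F_\nu$ extends analytically to a neighborhood of
each point of $\psi_p(V_p^+)$, and (4) follows.

Finally, by (2) the homeomorphism $\psi_p$ maps $\overline{V_p^+}$ onto the
support of $\nu^{\mathrm{ac}}$. So $n(p,q)$ is the number of components of
$\overline{V_p^+}$, whatever the value of $q$. If $1<p_1\leq p_2$ then
\[S\subset\overline{V_{p_1}^+}\subset\overline{V_{p_2}^+}\]
by Lemma \ref{comp} and \eqref{V}. Send each component of
$\overline{V_{p_1}^+}$ to the component of $\overline{V_{p_2}^+}$ containing
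it. This map is onto, because every component of $\overline{V_{p_2}^+}$ meets
$S$. Hence (5) holds.
\end{proof}

When $p^*q=1$ we have $q'=0$ and $pq=p-1$. The density in (3) then reduces to
$f_p(x)/[\pi(x^2+f_p^2(x))]$, which is the formula of \cite[Theorem 5.9]{H2}.

\end{document}
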